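\documentclass[12pt]{amsart}

\usepackage{enumerate,fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Density of Closed Geodesics on Two-Step Nilmanifolds -- The Singular Case}
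\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Eberlein's problem of characterizing the compact two-step nilmanifolds whose periodic vectors are dense in the unit tangent bundle. The answer was known when the generic bracket form is nondegenerate, and for some special families. We 1) give a necessary and sufficient condition for every group, metric and lattice, 2) reduce it, for generic metrics, to an inequality between two integers attached to the Lie algebra, 3) prove density for all lattices in all groups built from representations of compact Lie groups or from bipartite graphs, and 4) show that density can depend on the lattice. One eight-dimensional group with a fixed metric has isomorphic lattices $\Gamma_d$, $d=1,2,\dots$, for which density holds exactly when $d$ is a congruent number.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

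This paper determines when the closed geodesics of a two-step nilmanifold are dense. A \emph{two-step nilmanifold} is a compact quotient
\[
M=\Gamma\backslash N,
\]
where $N$ is a simply connected two-step nilpotent Lie group with a left invariant Riemannian metric and $\Gamma\subset N$ is a lattice. We say that $M$ has \emph{dense closed geodesics} if the periodic vectors of the geodesic flow are dense in the unit tangent bundle.

Let $\fn$ be the Lie algebra of $N$, and put $\fz=[\fn,\fn]\neq0$ and $V=\fn/\fz$. We identify $V$ with $\fz^\perp$ and write $h$ for its inner product. Each $\lambda\in\fz^*$ defines a \emph{bracket form} $\omega_\lambda$ and a skew-symmetric map $J_\lambda$ on $V$ by
\begin{equation}\label{eqn:J}
\omega_\lambda(x,y)=\lambda([x,y])=h(J_\lambda x,y).
\end{equation}
The \emph{frequencies} of $\lambda$ are the numbers $\mu>0$ for which $i\mu$ is an eigenvalue of $J_\lambda$. We call $\lambda$ \emph{resonant} if the ratio of any two of its frequencies is rational. Equivalently, $e^{TJ_\lambda}=I$ for some $T>0$.

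Our concern is mainly with the \emph{singular} case, in which every $J_\lambda$ has a kernel. A typical geodesic then drifts along $\ker J_\lambda$ while it rotates in the remaining directions of $V$. If it closes, its frequencies are commensurable and its drift has a rational direction. We show that the closed geodesics are dense exactly when these two conditions can be met simultaneously on a dense set. The motion in $\fz$ imposes no further condition.

The problem goes back to Eberlein \cite{Eb94}, who proved density for all lattices in groups of Heisenberg type. Mast \cite{Ma94} considered groups for which every $J_\lambda$ with $\lambda\ne0$ is invertible. She showed that resonance of every $\lambda$ is sufficient and that resonance of a dense set of $\lambda$ is necessary. Lee and Park \cite{LP96} proved that the latter condition characterizes density whenever some $J_\lambda$ is invertible. In all these cases the answer is independent of the lattice.

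The earlier results that we know in the singular case concern particular families. DeMeyer \cite{DeM01} treated the groups built from irreducible representations of $SU(2)$. DeCoste \cite{DeC08} gave sufficient conditions for the groups built from irreducible representations of compact semisimple Lie algebras, for lattices coming from a Chevalley rational structure. DeCoste, DeMeyer and Mainkar \cite{DDM18} studied groups built from graphs, among them the star graphs. Theorem \ref{thm:families} below covers all representations of compact groups and all bipartite graphs, with arbitrary lattices. To our knowledge, no criterion for general singular groups was available, and no example was known in which the lattice affects the answer.

We take from \cite{Ma94,LP96,DeM01} the general strategy, which is to vary a geodesic until the group element that translates it becomes rational. The map to this element is often called the first hit map, and its rank has been computed family by family. We avoid those computations by varying the geodesic with its frequencies and its drift held fixed. The central part of the first hit map is then the normal exponential map of a submanifold of Euclidean space, so it is always a submersion at generic points.

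The results are stated in Section \ref{sec:main}. Section \ref{sec:notation} contains the facts we need about frequencies and geodesics, and Section \ref{sec:criterion} proves the criterion. Generic metrics are treated in Sections \ref{sec:large} and \ref{sec:small}, and representations and graphs in Section \ref{sec:families}. The examples that depend on the lattice are in Section \ref{sec:examples}.

\section{Main Results}\label{sec:main}

Let $2r$ be the largest rank of a form $\omega_\lambda$, write $K_\lambda=\ker\omega_\lambda=\ker J_\lambda$, and set
\[
\cK=\{(\lambda,a)\in\fz^*\times V:\ \rank\omega_\lambda=2r,\ a\in K_\lambda\}.
\]
This is a vector bundle over an open dense subset of $\fz^*$, and it depends only on $\fn$. Let $\fn_\Q$ be the span of $\log\Gamma$ over $\Q$, and let $V_\Q$ be its image in $V$.

\begin{thm}\label{thm:criterion}
A two-step nilmanifold $\Gamma\backslash N$ has dense closed geodesics if and only if the set
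\[
\cR_\Gamma=\{(\lambda,a)\in\cK:\ \lambda\text{ is resonant and }a\in V_\Q\}
\]
is dense in $\cK$.
\end{thm}

\begin{rem}
\begin{enumerate}[1.]
\item If some $J_\lambda$ is invertible, then $a=0$ throughout $\cK$, and we recover the theorem of Lee and Park.
\item The metric enters the criterion only through $h$.
\item We use $[\fn,\fn]$ where the earlier literature uses the center. Euclidean factors are therefore allowed.
\end{enumerate}
\end{rem}

For generic metrics the criterion becomes a comparison of dimensions. For $a\in V$, let
\[
\Lambda_a=\{\eta\in\fz^*:a\in K_\eta\},\qquad\text{and put}\qquad
\ell=\min_{(\lambda,a)\in\cK}\dim\Lambda_a .
\]
The space $\Lambda_a$ is the annihilator of $[a,V]\subset\fz$. Like $r$, the integer $\ell$ is an invariant of $\fn$.

\begin{thm}\label{thm:generic}
Let $N$ be a simply connected two-step nilpotent Lie group that admits a lattice.
\begin{enumerate}[1.]
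\item Suppose that $\ell\geq r$. Then for every left invariant metric outside a proper algebraic subset, $\Gamma\backslash N$ has dense closed geodesics for every lattice $\Gamma$.
\item Suppose that $\ell<r$, and let $\Gamma$ be a lattice. Then for almost every left invariant metric, the periodic vectors of $\Gamma\backslash N$ are nowhere dense.
\end{enumerate}
\end{thm}

The next theorem concerns particular metrics. Put $W=\{J_\lambda:\lambda\in\fz^*\}\subset\so(V)$. The space $W$ is a \emph{Lie triple system} if $[W,[W,W]]\subset W$, and its center is then $W_0=\{X\in W:[X,W]=0\}$. We say that $N$ is \emph{built from a graph} if the vertices of the graph form an orthonormal basis of $V$ and $W$ consists of all skew-symmetric matrices supported on the edges.

\begin{thm}\label{thm:families}
Let $\Gamma$ be any lattice in $N$.
\begin{enumerate}[1.]
\item Suppose that $W$ is a Lie triple system. Then $\Gamma\backslash N$ has dense closed geodesics if and only if $\exp W_0$ is compact. In particular, the closed geodesics are dense whenever $W$ is the Lie algebra of a compact subgroup of $SO(V)$.
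\item Suppose that $N$ is built from a bipartite graph, or from a graph with a perfect matching. Then $\Gamma\backslash N$ has dense closed geodesics.
\end{enumerate}
\end{thm}

The groups in Part 1 with $\exp W_0$ compact always admit lattices \cite{Eb03}. Our last result shows that the lattice cannot be removed from Theorem \ref{thm:criterion}. Recall that a positive integer is a \emph{congruent number} if it is the area of a right triangle with rational sides.

\begin{thm}\label{thm:lattice}
\begin{enumerate}[1.]
\item If $\dim N\leq6$, then $\Gamma\backslash N$ has dense closed geodesics if and only if the resonant $\lambda$ are dense in $\fz^*$.
\item There is a seven-dimensional $N$, with a fixed metric, that has two isomorphic lattices of which exactly one gives dense closed geodesics.
\item There is an eight-dimensional $N$, with a fixed metric, that has isomorphic lattices $\Gamma_d$, $d=1,2,\dots$, such that $\Gamma_d\backslash N$ has dense closed geodesics if and only if $d$ is a congruent number.
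\end{enumerate}
\end{thm}

\section{Notation and Preliminaries}\label{sec:notation}

\subsection{The rational structure}
We use the following facts of Malcev \cite[Chapter 5]{CG90}. The space $\fn_\Q$ is a rational form of the Lie algebra $\fn$, and each of its elements has a positive integer multiple in $\log\Gamma$. Conversely, every rational form of $\fn$ arises from a lattice.

It follows that $\fz_\Q=[\fn_\Q,\fn_\Q]=\fz\cap\fn_\Q$ and $V_\Q$ are rational forms of $\fz$ and $V$. If $a\in V_\Q$ is regarded as a vector in $\fz^\perp$, then
\begin{equation}\label{eqn:coset}
\{Z\in\fz:\ a+Z\in\fn_\Q\}\quad\text{is a coset of $\fz_\Q$, and hence is dense in $\fz$.}
\end{equation}

\subsection{The frequencies}
Individual frequencies need not be differentiable in $\lambda$. We handle this with two classical devices, contour integrals and symmetric functions of the eigenvalues. See \cite[Chapter II]{Ka76}, and see \cite{BR21} for their use with the Levi forms of a quadric.

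Let $k\leq r$ be the largest number of distinct frequencies of any $\lambda$. We call $\lambda$ \emph{regular} if $\omega_\lambda$ has rank $2r$ and $\lambda$ has $k$ distinct frequencies $\mu_1<\dots<\mu_k$. In that case there is an orthogonal decomposition
\[
V=K_\lambda\oplus E_1\oplus\dots\oplus E_k,\qquad E_j=\ker(J_\lambda^2+\mu_j^2).
\]
We write $\mu=(\mu_1,\dots,\mu_k)$, and we regard the differential of a function on $\fz^*$ as an element of $\fz$. We also put
\[
p_i(\lambda)=\tr\big((-J_\lambda^2)^i\big),\qquad i\geq1 .
\]
In a fixed basis of $V$, each $p_i$ is a polynomial in $\lambda$ and the entries of $h^{-1}$.

\begin{lem}\label{lem:regular}
The regular $\lambda$ form an open dense set. On this set, each $\mu_j$ and the orthogonal projection $P_j$ onto $E_j$ are real analytic. Moreover, if $w\in E_j$, then
\begin{equation}\label{eqn:dmu}
[J_\lambda^{-1}w,w]=\frac{|w|^2}{\mu_j}\,d\mu_j(\lambda).
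\end{equation}
\end{lem}

\begin{proof}
The number of distinct frequencies is at most $k$. Factoring the Hankel matrix through a Vandermonde matrix, we see that the polynomial $\det(p_{i+j-1})_{1\leq i,j\leq k}$ is nonzero exactly when this number equals $k$. Maximal rank is also a nonempty Zariski open condition. This proves the first assertion.

Fix a regular $\lambda_0$ and small disjoint discs about the points $\mu_j(\lambda_0)^2$, not containing $0$. For $\lambda$ near $\lambda_0$, the discs contain $2r$ eigenvalues of $-J_\lambda^2$ in total, so they contain all the nonzero ones. Each disc contains at least one eigenvalue. By the choice of $k$, each contains exactly one distinct eigenvalue. Hence
\[
P_j=\frac1{2\pi i}\oint(\zeta+J_\lambda^2)^{-1}\,d\zeta,\qquad
\mu_j^2=-\frac{\tr(J_\lambda^2P_j)}{\tr P_j},
\]
where the integral is over the boundary of the $j$th disc. Both expressions are analytic in $\lambda$.

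Differentiate $(J_\lambda^2+\mu_j^2)P_j=0$ in a direction $\eta\in\fz^*$ and multiply on the left by $P_j$. The result is
\[
P_j\big(J_\eta J_\lambda+J_\lambda J_\eta+2\mu_j\,\eta(d\mu_j)\big)P_j=0 .
\]
The maps $J_\eta J_\lambda$ and $J_\lambda J_\eta$ are adjoint to each other, so $h(J_\eta J_\lambda w,w)=-\mu_j\,\eta(d\mu_j)|w|^2$. Since $J_\lambda^{-1}w=-\mu_j^{-2}J_\lambda w$, equation \eqref{eqn:dmu} follows from \eqref{eqn:J}.
\end{proof}

The bundle $\cK$ may be disconnected. The next lemma allows us to pass between its components.

\begin{lem}\label{lem:irreducible}
If a polynomial on $\fz^*\times V$ is nonzero at one point of $\cK$, then it is nonzero on an open dense subset of $\cK$.
\end{lem}

\begin{proof}
Write $\det(t-J_\lambda)=t^{\dim V-2r}\chi_\lambda(t^2)$. The coefficients of $\chi_\lambda$ are polynomials in $\lambda$. If $\rank\omega_\lambda=2r$, then $\chi_\lambda(J_\lambda^2)$ vanishes on $K_\lambda^\perp$ and equals the nonzero scalar $\chi_\lambda(0)$ on $K_\lambda$. Thus the polynomial map
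\[
\pi(\lambda,u)=\big(\lambda,\chi_\lambda(J_\lambda^2)u\big)
\]
sends the open set $\{\rank\omega_\lambda=2r\}\times V$ onto $\cK$. If $f$ is the given polynomial, then $f\circ\pi$ is a nonzero polynomial. It is nonzero on a dense subset of this open set, and $\pi$ carries that subset to a dense subset of $\cK$.
\end{proof}

\subsection{The geodesics}
We use exponential coordinates $(x,z)\in V\oplus\fz$ on $N$, so that
\[
(x,z)(x',z')=\big(x+x',\,z+z'+\tfrac12[x,x']\big).
\]
For $\lambda\in\fz^*$, let $\lambda^\sharp\in\fz$ be its metric dual. Consider a geodesic $\gamma(t)=(x(t),z(t))$ whose initial velocity is the left translate of $v+\lambda^\sharp$, where $v\in V$. By the geodesic equations \cite{Eb94}, its velocity at time $t$ is the left translate of $e^{tJ_\lambda}v+\lambda^\sharp$. That is,
\begin{equation}\label{eqn:geodesic}
\dot x=e^{tJ_\lambda}v,\qquad \dot z=\lambda^\sharp+\tfrac12[x,\dot x].
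\end{equation}

When $\lambda$ is regular, write $v=a+w$ with $a\in K_\lambda$ and $w=w_1+\dots+w_k$, $w_j\in E_j$. Let $\cG\subset TN$ be the set of vectors for which $\lambda$ is regular and every $w_j$ is nonzero. It is open and dense. On $\cG$ we put
\[
\alpha_j=\frac{|w_j|^2}{2\mu_j},\qquad c=x(0)-J_\lambda^{-1}w ,
\]
and we call $(\lambda,a,\alpha,c)$ the \emph{data} of the vector.

Let $\cK'$ be the open dense part of $\cK$ where $\lambda$ is regular. By Lemma \ref{lem:regular}, the bundles $E_j$ have local orthonormal frames. It follows that the map
\begin{equation}\label{eqn:data}
\cG\longrightarrow\cK'\times(0,\infty)^k\times V
\end{equation}
that sends a vector to its data is continuous, open and onto.

The computation in the next proposition is standard \cite{Eb94,GM00}. We need its result in terms of the $d\mu_j$.

\begin{prop}\label{prop:periodic}
Define
\begin{equation}\label{eqn:Z}
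Z(\lambda,a,\alpha,c)=\lambda^\sharp+\sum_{j=1}^k\alpha_j\,d\mu_j(\lambda)+[c,a].
\end{equation}
A vector in $\cG$ projects to a periodic vector of $\Gamma\backslash N$ with period $T>0$ if and only if
\begin{equation}\label{eqn:periodic}
T\mu(\lambda)\in2\pi\Z^k\qquad\text{and}\qquad\exp\big(T(a+Z)\big)\in\Gamma .
\end{equation}
\end{prop}

\begin{proof}
The vector has period $T$ exactly when $e^{TJ_\lambda}v=v$ and $\gamma(T)\gamma(0)^{-1}\in\Gamma$. Since every $w_j$ is nonzero, the first of these conditions is the first condition in \eqref{eqn:periodic}. Assume that it holds. Then
\[
x(t)=c+ta+y(t),\qquad y=\sum_jy_j,\qquad y_j(t)=J_\lambda^{-1}e^{tJ_\lambda}w_j ,
\]
and $y$ is $T$-periodic with mean zero. In particular $\int_0^Tt\,\dot y\,dt=Ty(0)$. Integrating \eqref{eqn:geodesic}, we obtain
\[
z(T)-z(0)=T\lambda^\sharp+\frac T2[c,a]+\frac T2[a,y(0)]+\frac12\int_0^T[y,\dot y]\,dt .
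\]
We also have $[x(T),x(0)]=T[a,c+y(0)]$. Therefore
\[
\gamma(T)\gamma(0)^{-1}=\Big(Ta,\ T\lambda^\sharp+T[c,a]+\frac12\int_0^T[y,\dot y]\,dt\Big).
\]
If $i\neq j$, then $[y_i,\dot y_j]$ has integral zero, because $\mu_i$ and $\mu_j$ are distinct positive integer multiples of $2\pi/T$. Since $\ddot y_j=-\mu_j^2y_j$, the bracket $[y_j,\dot y_j]$ is constant. Its value is $[J_\lambda^{-1}w_j,w_j]$, which equals $2\alpha_j\,d\mu_j$ by \eqref{eqn:dmu}. Hence $\gamma(T)\gamma(0)^{-1}=\exp(T(a+Z))$.
\end{proof}

\section{The Criterion for Density}\label{sec:criterion}

The periodic vectors form a cone. Thus $\Gamma\backslash N$ has dense closed geodesics if and only if the lifts of its periodic vectors are dense in $\cG$. By the properties of \eqref{eqn:data}, this happens if and only if the data that satisfy \eqref{eqn:periodic} for some $T>0$ are dense in $\cK'\times(0,\infty)^k\times V$. We call such data \emph{periodic}.

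The following lemma is the main step. Define
\[
\Theta:\cK'\to\R^k\times V,\qquad\Theta(\lambda,a)=(\mu(\lambda),a).
\]

\begin{lem}\label{lem:open}
Let $U\subset\cK'$ be an open set on which $\Theta$ has constant rank. Fix $(\lambda_0,a_0)\in U$ and put
\[
F=\{\lambda:\ (\lambda,a_0)\in U,\ \mu(\lambda)=\mu(\lambda_0)\}.
\]
If $A\subset(0,\infty)^k$ and $C\subset V$ are nonempty open sets, then
\[
\{Z(\lambda,a_0,\alpha,c):\ \lambda\in F,\ \alpha\in A,\ c\in C\}
\]
has nonempty interior in $\fz$.
\end{lem}

\begin{proof}
The set $F\times\{a_0\}$ is a fiber of $\Theta|_U$. By the constant rank theorem, it is a submanifold whose tangent space is $\ker d\Theta$.

We claim that $(\eta,0)$ is tangent to $\cK$ at $(\lambda_0,a_0)$ if and only if $\eta\in\Lambda_{a_0}$. Differentiating the equation $J_\lambda a=0$ shows that this condition is necessary. It is sufficient because $(\lambda_0+t\eta,a_0)$ then lies in $\cK$ for small $t$. Consequently,
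\[
T_{\lambda_0}F=\{\eta\in\Lambda_{a_0}:\ \eta(d\mu_j)=0\text{ for all }j\}.
\]
In other words, $(T_{\lambda_0}F)^\sharp$ is the orthogonal complement in $\fz$ of
\begin{equation}\label{eqn:normal}
\spn\{d\mu_1,\dots,d\mu_k\}+[V,a_0].
\end{equation}

With $a=a_0$ fixed, formula \eqref{eqn:Z} defines a smooth map on all of $F\times\R^k\times V$. Its differential at $(\lambda_0,\alpha,c)$ is
\begin{equation}\label{eqn:dZ}
(\eta,\beta,b)\longmapsto\eta^\sharp+\sum_j\alpha_j\,\partial_\eta(d\mu_j)+\sum_j\beta_j\,d\mu_j+[b,a_0].
\end{equation}
The last two terms fill out the space \eqref{eqn:normal}, so \eqref{eqn:dZ} is onto when $\alpha=0$. The matrix of \eqref{eqn:dZ} is affine in $\alpha$ and independent of $c$. Hence one of its minors of order $\dim\fz$ is a nonzero polynomial in $\alpha$, and it is nonzero at some $\alpha\in A$. The map is a submersion at $(\lambda_0,\alpha,c)$ for this $\alpha$ and any $c\in C$, which proves the lemma.
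\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $(\lambda,a,\alpha,c)$ is periodic, then by \eqref{eqn:periodic} the element $\lambda$ is resonant and $Ta\in V_\Q$. Thus $(\lambda,qTa)\in\cR_\Gamma$ for all $q\in\Q$. Letting $q\to1/T$, we see that $(\lambda,a)$ is in the closure of $\cR_\Gamma$. Therefore, if the periodic data are dense, then $\cR_\Gamma$ is dense in $\cK$.

Conversely, suppose that $\cR_\Gamma$ is dense. Let $U\times A\times C$ be a nonempty open box in $\cK'\times(0,\infty)^k\times V$. We may replace $U$ by the open subset on which the rank of $d\Theta$ is largest, so that $\Theta$ has constant rank on $U$. Choose $(\lambda_0,a_0)\in U\cap\cR_\Gamma$. Multiplying $\lambda_0$ by a number close to $1$ rescales its frequencies and preserves its kernel. We may therefore assume that $\mu(\lambda_0)\in2\pi\Q^k$.

By Lemma \ref{lem:open} and \eqref{eqn:coset}, the box contains a point $(\lambda,a_0,\alpha,c)$ with
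\[
\mu(\lambda)=\mu(\lambda_0)\in2\pi\Q^k\qquad\text{and}\qquad a_0+Z(\lambda,a_0,\alpha,c)\in\fn_\Q .
\]
Then \eqref{eqn:periodic}  holds for every sufficiently divisible positive integer $T$. Hence the periodic data are dense.
\end{proof}

We next record the situations in which the lattice plays no role.

\begin{cor}\label{cor:all lattices}
Let $\Gamma$ be any lattice in $N$.
\begin{enumerate}[1.]
\item If $\Gamma\backslash N$ has dense closed geodesics, then the resonant $\lambda$ are dense in $\fz^*$.
\item Suppose that for all $(\lambda,a)$ in an open dense subset of $\cK$, the element $\lambda$ is a limit of resonant elements of $\Lambda_a$. Then $\Gamma\backslash N$ has dense closed geodesics.
\item If every $\lambda$ is resonant, then $\Gamma\backslash N$ has dense closed geodesics. The same is true if the resonant $\lambda$ are dense and all the forms $\omega_\lambda$ of rank $2r$ have the same kernel.
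\end{enumerate}
\end{cor}

\begin{proof}
Part 1 is immediate from Theorem \ref{thm:criterion}.

For Part 2, observe that the $\lambda$ that take rational values on $\fz_\Q$ are dense in $\fz^*$. For each of them, $K_\lambda$ is spanned by vectors in $V_\Q$. Since $\cK$ is a vector bundle, the pairs with $a\in V_\Q$ are dense in $\cK$. Take such a pair $(\lambda,a)$ in the given open set. If $\lambda'\in\Lambda_a$ is resonant and close to $\lambda$, then $\omega_{\lambda'}$ has rank $2r$, so $(\lambda',a)\in\cR_\Gamma$. Hence $\cR_\Gamma$ is dense.

Part 3 follows from Part 2. Indeed, in the second case $\Lambda_a=\fz^*$ for every $a$ in the common kernel.
\end{proof}

\section{The Case $\ell\geq r$}\label{sec:large}

To apply Corollary \ref{cor:all lattices}, we want a metric for which the $r$ frequencies vary independently on $\Lambda_a$. By \eqref{eqn:dmu}, this is a question in linear algebra. If $\omega$ is an alternating form of rank $2r$ on $V$, then a \emph{frame} for $\omega$ is a list $b=(e_1,f_1,\dots,e_r,f_r)$ of vectors with
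\[
\omega(e_i,f_j)=\delta_{ij},\qquad\omega(e_i,e_j)=\omega(f_i,f_j)=0 .
\]

\begin{lem}\label{lem:frame}
Let $L$ be a linear space of alternating forms on $V$, and let $\omega\in L$ have the largest rank, $2r>0$, of any element of $L$. If $\dim L\geq r$, then there is a frame $b$ for $\omega$ such that the map
\[
\Delta_b:L\to\R^r,\qquad\Delta_b\eta=\big(\eta(e_1,f_1),\dots,\eta(e_r,f_r)\big),
\]
is onto.
\end{lem}

\begin{proof}
Let $K=\ker\omega$. The frames form a connected real analytic manifold, isomorphic to $Sp(2r,\R)\times K^{2r}$. Let $s$ be the largest rank of $\Delta_b$, and let $\cB$ be the open dense set of frames where this rank is attained. Suppose that $s<r$. Write $I_b$ for the image of $\Delta_b$ and $\eps_1,\dots,\eps_r$ for the standard basis of $\R^r$. Note that $I_b$ contains $\Delta_b\omega=(1,\dots,1)$.

Fix $u\in\R^r$. For $b\in\cB$, we have $u\notin I_b$ exactly when the augmented matrix $(\Delta_b,u)$ has rank $s+1$. By analyticity, the set of such $b$ is either empty or open and dense. Suppose that it were empty for one vector $u=\eps_i-\eps_j$ with $i\neq j$. Permuting the pairs $(e_j,f_j)$ preserves $\cB$, so it would be empty for all such vectors. Then $I_b=\R^r$ for $b\in\cB$, contrary to $s<r$. The same argument applies to $u=\eps_j$. We can therefore fix $b\in\cB$ with
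\begin{equation}\label{eqn:not in image}
\eps_j\notin I_b,\qquad\eps_i-\eps_j\notin I_b\qquad\text{for all }i\neq j .
\end{equation}

Since $s<\dim L$, there is a nonzero $\eta\in\ker\Delta_b$. For any smooth curve of frames with $b(0)=b$, we have
\begin{equation}\label{eqn:derivative}
\frac d{dt}\Big|_{t=0}\Delta_{b(t)}\eta\in I_b ,
\end{equation}
because otherwise $\Delta_{b(t)}$ would have rank greater than $s$ for small $t\neq0$. We apply this to two kinds of curves.
\begin{itemize}
\item Replace $e_j$ by $e_j+t\kappa$, where $\kappa\in K$. The derivative in \eqref{eqn:derivative} is $\eta(\kappa,f_j)\,\eps_j$.
\item Replace $e_i$ by $e_i+te_j$ and $f_j$ by $f_j-tf_i$, where $i\neq j$. The derivative in \eqref{eqn:derivative} is $\eta(e_j,f_i)(\eps_i-\eps_j)$.
\end{itemize}
By \eqref{eqn:not in image}, $\eta(\kappa,f_j)=\eta(e_j,f_i)=0$.

Replacing any pair $(e_j,f_j)$ by $(f_j,-e_j)$ gives a frame with the same map $\Delta_b$, and the argument applies to that frame as well. Since also $\eta(e_j,f_j)=0$, all the vectors $e_j$ and $f_j$ lie in $\ker\eta$. It follows that
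\[
\rank(\omega+\eta)=2r+\rank\big(\eta|_{K\times K}\big).
\]
The rank of $\omega$ is maximal, so $\eta$ vanishes on $K\times K$. Thus $\eta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}, Part 1]
Fix $(\lambda_0,a_0)\in\cK$ with $\dim\Lambda_{a_0}=\ell$, and put $m=\dim\fz-\ell$. Then $\dim[a,V]\leq m$ on $\cK$. We can choose $u_1,\dots,u_m\in V$ so that the vectors $[a_0,u_i]$ form a basis of $[a_0,V]$.

The map $\eta\mapsto\omega_\eta$ is injective. Lemma \ref{lem:frame} therefore applies to $L=\{\omega_\eta:\eta\in\Lambda_{a_0}\}$ and $\omega=\omega_{\lambda_0}$. It gives a frame for which the vectors $[e_j,f_j]$ are linearly independent modulo $[a_0,V]$.

Choose an inner product $h_0$ on $V$ for which the frame vectors are orthogonal to each other and to $K_{\lambda_0}$, with $|e_j|^2=|f_j|^2=1/j$. Then $J_{\lambda_0}e_j=jf_j$ and $J_{\lambda_0}f_j=-je_j$. Hence $\lambda_0$ is regular, $k=r$, and $\mu_j=j$. By \eqref{eqn:dmu}, $d\mu_j=j[e_j,f_j]$. Near $\lambda_0$ we have $p_i=2\sum_j\mu_j^{2i}$, so the differentials $dp_1,\dots,dp_r$ span the same space as $d\mu_1,\dots,d\mu_r$. Consequently, the vectors
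\begin{equation}\label{eqn:independent}
dp_1(\lambda),\ \dots,\ dp_r(\lambda),\ [a,u_1],\ \dots,\ [a,u_m]
\end{equation}
are linearly independent when $(h,\lambda,a)=(h_0,\lambda_0,a_0)$. Let $f(h,\lambda,a)$ be a minor of order $r+m$ of this list that is nonzero there. It is a polynomial in $h^{-1}$, $\lambda$ and $a$.

The equation $f(h,\lambda_0,a_0)=0$ defines a proper algebraic set of metrics. Take a metric outside of it. By Lemma \ref{lem:irreducible}, the vectors \eqref{eqn:independent} are independent on an open dense subset of $\cK'$. At a point $(\lambda,a)$ of this subset, the $[a,u_i]$ span $[a,V]$, so $dp_1,\dots,dp_r$ are independent as linear functions on $\Lambda_a$. They are combinations of $d\mu_1,\dots,d\mu_k$. Hence $k=r$, and the restriction of $\mu$ to $\Lambda_a$ is a submersion at $\lambda$. It follows that $\lambda$ is a limit of elements of $\Lambda_a$ with rational frequencies. Part 2 of Corollary \ref{cor:all lattices} completes the proof.
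\end{proof}

\section{The Case $\ell<r$}\label{sec:small}

\begin{proof}[Proof of Theorem \ref{thm:generic}, Part 2]
Let $H$ be the manifold of inner products on $V$. The map that sends a metric on $\fn$ to $h\in H$ is a submersion, since in terms of dual metrics it is restriction from $\fn^*$ to $V^*$. It therefore suffices to exclude a null subset of $H$. As in the construction of $h_0$ above, $k=r$ for some $h$. The Hankel determinant from Lemma \ref{lem:regular} then shows that $k=r$ for almost every $h$.

Fix $a\in V_\Q$ with $\dim\Lambda_a=\ell$, and fix integers $0<\nu_1<\dots<\nu_r$. Consider the open set of $(h,\lambda)\in H\times\Lambda_a$ for which $\lambda$ has $r$ distinct frequencies. On this set the numbers $-\mu_j^2$ are simple roots of $\chi_\lambda$, so $\mu$ is analytic in $(h,\lambda)$. Multiplying $h$ by $t_j$ on the plane $E_j$ divides $\mu_j$ by $t_j$. Hence $\mu$ is a submersion to $\R^r$. The set $\{\mu=\nu\}$ is thus empty or a submanifold of dimension
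\[
\dim H+\ell-r<\dim H ,
\]
and its projection to $H$ is a null set. There are only countably many choices of $a$ and $\nu$.

Now take an $h$ with $k=r$ that lies in none of these null sets. By Lemma \ref{lem:irreducible}, the condition $\dim\Lambda_a=\ell$ defines an open dense subset of $\cK'$, and hence of $\cG$. Suppose that a vector in this subset had period $T$. By Proposition \ref{prop:periodic}, the vector $Ta$ would lie in $V_\Q$, and $T\lambda/2\pi\in\Lambda_{Ta}$ would have $r$ distinct integer frequencies. This contradicts the choice of $h$. Hence the periodic vectors miss an open dense set.
\end{proof}

\section{Lie Triple Systems and Graphs}\label{sec:families}

\subsection{Lie triple systems}
Assume that $W$ is a Lie triple system. Let $\fk=[W,W]$, which is a subalgebra of $\so(V)$, and let $W_1=[W,\fk]\subset W$. The inner product $\langle X,Y\rangle=-\tr(XY)$ satisfies $\langle X,[Y,Y']\rangle=\langle[X,Y],Y'\rangle$, so $W_0$ is orthogonal to $W_1$. Conversely, if $X\in W$ is orthogonal to $W_1$, then
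\[
|[X,Y]|^2=\langle X,[Y,[X,Y]]\rangle=0\qquad\text{for all }Y\in W.
\]
Therefore
\[
W=W_0\oplus W_1,\qquad\fk=[W_1,W_1],\qquad W_1=[W_1,\fk].
\]
The following lemma is a standard fact about compact symmetric spaces \cite{He78}. We include the argument since $\fk$ and $W_1$ may intersect.

\begin{lem}\label{lem:triple}
The connected subgroup $G_1\subset SO(V)$ with Lie algebra $\fk+W_1$ is compact and has finite center. If $\fa_1$ is a maximal abelian subspace of $W_1$, then $\exp\fa_1$ is compact.
\end{lem}

\begin{proof}
The space
\[
\fg=\{(Y+X,\,Y-X):\ Y\in\fk,\ X\in W_1\}
\]
is a subalgebra of $\so(V)\oplus\so(V)$ that satisfies $[\fg,\fg]=\fg$. It is therefore compact and semisimple. By Weyl's theorem, the corresponding connected subgroup $G$ is compact. Its projection $G_1$ is then compact and semisimple, so it has finite center.

The closure of $\{(e^X,e^{-X}):X\in\fa_1\}$ is a torus in $G$ that consists of pairs $(g,g^{-1})$. Its Lie algebra thus consists of pairs $(X,-X)$, where $X$ ranges over an abelian subspace of $W_1$ containing $\fa_1$. By maximality, this subspace is $\fa_1$. Hence $\exp\fa_1$ is the projection of a torus.
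\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}, Part 1]
Suppose that $\exp W_0$ is compact, and let $(\lambda,a)\in\cK$. Choose a maximal abelian subspace $\fa\subset W$ that contains $J_\lambda$. It has the form $W_0\oplus\fa_1$ with $\fa_1$ maximal abelian in $W_1$. By Lemma \ref{lem:triple}, $\exp\fa$ is a torus. The elements $X\in\fa$ with $e^{TX}=I$ for some $T>0$ are therefore dense in $\fa$.

Every $Y\in\fa$ commutes with $J_\lambda$, so it preserves $K_\lambda$ and $K_\lambda^\perp$. For small $t$, the map $J_\lambda+tY$ is invertible on $K_\lambda^\perp$ and has rank at most $2r$. Hence $Y$ vanishes on $K_\lambda$. This shows that $\fa\subset\{J_\eta:\eta\in\Lambda_a\}$, and Part 2 of Corollary \ref{cor:all lattices} applies.

Conversely, suppose that the closed geodesics are dense. Then the $X\in W$ with $e^{TX}=I$ for some $T>0$ are dense in $W$. Write such an $X$ as $X_0+X_1$ with $X_i\in W_i$. The element $e^{TX_0}=e^{-TX_1}$ belongs to $G_1$ and commutes with $G_1$, so it has finite order. Thus $\exp(\R X_0)$ is compact. These elements $X_0$ span the abelian algebra $W_0$, and it follows that $\exp W_0$ is compact.

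Finally, if $W$ is the Lie algebra of a compact subgroup of $SO(V)$, which we may take to be connected, then $\exp W_0$ is the identity component of its center and is compact.
\end{proof}

\subsection{Graphs}
Assume that $N$ is built from a graph. A skew-symmetric matrix of rank $2s$ has a nonzero principal Pfaffian of order $2s$. If the matrix is supported on the edges, then a nonzero term of this Pfaffian gives a matching with $s$ edges. Conversely, a matching with $s$ edges supports a matrix of rank $2s$. Hence $r$ is the size of a maximum matching, as is well known \cite{LoPl86}. A vertex is \emph{essential} if every maximum matching covers it.

\begin{prop}\label{prop:graph}
Suppose that the graph has a maximum matching in which every edge has an essential endpoint. Then $\Gamma\backslash N$ has dense closed geodesics for every lattice $\Gamma$.
\end{prop}

\begin{proof}
If $(\lambda,a)\in\cK$, then the coordinate of $a$ at each essential vertex is zero. Otherwise, the remaining vertices would span a complement to $\R a$. The form $\omega_\lambda$ would have rank $2r$ on this complement, and some maximum matching would miss the vertex.

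Choose an essential endpoint $i_j$ of the $j$th edge of the given matching. For $t\in(0,\infty)^r$, let $D_t$ multiply the vertex $i_j$ by $t_j$ and fix the other vertices. Define $\lambda(t)$ by
\[
J_{\lambda(t)}=D_tJ_\lambda D_t .
\]
If $(\lambda,a)\in\cK$, then $D_ta=a$, and so $\lambda(t)\in\Lambda_a$.

The Jacobian determinant of $t\mapsto(p_1,\dots,p_r)(\lambda(t))$ at $t=(1,\dots,1)$ is a polynomial in $\lambda$. If $\lambda$ has weight $j$ on the $j$th edge of the matching and vanishes on all other edges, then $p_i(\lambda(t))=2\sum_j(jt_j)^{2i}$. The Jacobian is then a nonzero multiple of a Vandermonde determinant. It is therefore nonzero on an open dense set of regular $\lambda$. For these $\lambda$ we have $k=r$, and $t\mapsto\mu(\lambda(t))$ is a local diffeomorphism. Hence $\lambda$ is a limit of resonant elements $\lambda(t)$, and Part 2 of Corollary \ref{cor:all lattices} applies.
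\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}, Part 2]
If there is a perfect matching, then every vertex is essential. If the graph is bipartite, then K\"onig's theorem \cite{LoPl86} gives a set of $r$ vertices that meets every edge. Each edge of any maximum matching contains exactly one of these vertices, so they are all essential. In both cases Proposition \ref{prop:graph} applies.
\end{proof}

\section{Examples}\label{sec:examples}

We first prove Part 1 of Theorem \ref{thm:lattice}. Suppose that $\dim N\leq6$. If $\dim\fz=1$, then all nonzero forms $\omega_\lambda$ have the same kernel. Otherwise $\dim V\leq4$. Then either $r=2$, and the forms of maximal rank have kernel $0$, or $r=1$, and every $\lambda$ is resonant. In each case the assertion follows from Parts 1 and 3 of Corollary \ref{cor:all lattices}.

The next two examples prove Parts 2 and 3. In both, $\fz$ has an orthonormal basis $Z_1,Z_2$, and we write
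\[
\lambda_i=\lambda(Z_i),\qquad\tau=\lambda_2/\lambda_1 .
\]
Brackets that are not listed, up to antisymmetry, are zero. It suffices to test the density of $\cR_\Gamma$ on the open dense part of $\cK$ where $\lambda_1\lambda_2\neq0$ and $a\neq0$.

\begin{example}\label{ex:seven}
$\dim N=7$. Let $V$ have the orthonormal basis $X_0,X_1,X_2,Y_0,Y_1$, with
\[
[X_0,X_1]=[Y_0,Y_1]=Z_1,\qquad[X_0,X_2]=Z_2 .
\]
The frequencies are $|\lambda_1|$ and $(\lambda_1^2+\lambda_2^2)^{1/2}$, and $K_\lambda$ is spanned by $\lambda_2X_1-\lambda_1X_2$. In particular, the resonant $\lambda$ are dense.

Let $\Gamma$ be a lattice whose rational form is spanned by the given basis of $\fn$. For $s>0$, let $\phi_s$ be the automorphism that multiplies $X_2$ and $Z_2$ by $s$ and fixes the other basis vectors. For the lattice $\phi_s(\Gamma)$, the line $K_\lambda$ contains a nonzero vector of $V_\Q$ exactly when $s\tau\in\Q$. By Theorem \ref{thm:criterion}, $\phi_s(\Gamma)\backslash N$ has dense closed geodesics if and only if
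\[
\big\{\tau\neq0:\ s\tau\in\Q,\ \sqrt{1+\tau^2}\in\Q\big\}
\]
is dense in $\R$. For $s=1$, this set contains $2u/(1-u^2)$ for all rational $u\neq0,\pm1$, so it is dense. For $s=2^{1/4}$ it is empty, because $\tau^2$ and $\sqrt2\,\tau^2$ cannot both be rational.

Thus the criterion of Lee and Park does not extend to singular groups.
\end{example}

\begin{example}\label{ex:eight}
$\dim N=8$. Let $V$ have the orthogonal basis $X_0,X_1,X_2,Y_0,Y_1,Y_2$, where $|Y_2|^2=1/2$ and the other vectors have length $1$. Put
\[
[X_0,X_1]=[Y_0,Y_1]=Z_1,\qquad[X_0,X_2]=[Y_0,Y_2]=Z_2 .
\]
The frequencies are $(\lambda_1^2+\lambda_2^2)^{1/2}$ and $(\lambda_1^2+2\lambda_2^2)^{1/2}$. The kernel $K_\lambda$ is spanned by $\lambda_2X_1-\lambda_1X_2$ and $\lambda_2Y_1-\lambda_1Y_2$.

Again let $\Gamma$ be a lattice whose rational form is spanned by the given basis. Let $\Gamma_d$ be its image under the automorphism that multiplies $X_2$, $Y_2$ and $Z_2$ by $d^{-1/2}$ and fixes the other basis vectors. For $\Gamma_d$, the plane $K_\lambda$ contains a nonzero vector of $V_\Q$ exactly when $\tau=\sqrt d\,t$ with $t\in\Q$, and in that case it is spanned by such vectors. Such a $\lambda$ is resonant exactly when there is a $y\in\Q$ with
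\begin{equation}\label{eqn:curve}
y^2=(1+dt^2)(1+2dt^2).
\end{equation}
By Theorem \ref{thm:criterion}, $\Gamma_d\backslash N$ has dense closed geodesics if and only if the $t$-coordinates of the rational solutions of \eqref{eqn:curve} are dense in $\R$.

Let $C_d$ be the smooth projective model of \eqref{eqn:curve}. It has genus one and contains the rational point $(0,1)$, so it is an elliptic curve over $\Q$. The right side of \eqref{eqn:curve} is positive on $\R$ and has positive leading coefficient. Hence $t:C_d(\R)\to\R\mathbb P^1$ is an unramified covering, and each component of $C_d(\R)$ maps onto $\R\mathbb P^1$. If $C_d(\Q)$ is infinite, then its closure is an infinite closed subgroup of the compact one-dimensional Lie group $C_d(\R)$, and so it contains the identity component. It follows that the $t$-coordinates are dense if and only if $C_d(\Q)$ is infinite.

Now put $\xi=d+2d^2t^2$ and $\zeta=2d^2ty$. Then
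\[
(\xi-d)\,\xi\,(\xi+d)=2d^2t^2\cdot d(1+2dt^2)\cdot2d(1+dt^2)=\zeta^2 .
\]
This defines a nonconstant morphism over $\Q$ from $C_d$ to the elliptic curve $\zeta^2=\xi^3-d^2\xi$. The two curves are therefore isogenous over $\Q$ and have the same rank. The second curve has positive rank if and only if $d$ is a congruent number \cite[Chapter I]{Ko93}. This completes the proof of Theorem \ref{thm:lattice}.

The manifolds $\Gamma_d\backslash N$ are all diffeomorphic and locally isometric. Their closed geodesics are dense for $d=5,6,7$ and are not dense for $d=1,2,3$.
\end{example}

\begin{example}
Odd cycles. Let $\fn$ be the Lie algebra built from the cycle with $2r+1$ vertices, oriented cyclically. Let $\lambda$ have weight $1$ on every edge. Then $J_\lambda$ is a circulant matrix of rank $2r$, and its kernel is spanned by $a=(1,\dots,1)$. The equation $J_\eta a=0$ says that adjacent edges have equal weights, so $\Lambda_a=\R\lambda$. Since $\lambda\in\Lambda_a$ at every point of $\cK$, we have $\ell=1$. By Theorem \ref{thm:generic}, for cycles of odd length at least $5$ and any lattice, almost every left invariant metric has a nowhere dense set of periodic vectors. For the triangle, every $\lambda$ is resonant, so the closed geodesics are dense for every left invariant metric and every lattice.
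\end{example}

\end{document}
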